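# Unique Ergodicity and Thermalization of Infinite Disordered Quantum Spin Chains with Noise on a Single Site

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that white noise acting on one spin drives a semi-infinite, disordered, interacting quantum spin chain to infinite temperature. The convergence holds for local observables in time average, from every initial state and along almost every noise path. It applies to the Heisenberg chain with Gaussian fields of arbitrarily small variance, and with uniformly distributed fields at strong disorder. In the latter case at least $c\log T/\log\log T$ spins have thermalized by time $T$. The conclusion fails for the clean Heisenberg chain, although that chain satisfies the same Hörmander-type bracket condition. The main difficulty is that an infinite chain can remove entropy as fast as one site produces it. We bound this flux by means of almost invariant finite-dimensional subalgebras.

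**Contents.** 1. Introduction. 2. Mathematical Setting and Main Results. 3. Entropy Estimates for Two Copies of the Chain. 4. Lie Bracket Computations. 5. Spreading of the Noise: Quantitative Estimates. 6. Construction of Cuts. 7. Convergence Properties. A. Appendix.

## 1 Introduction

This paper concerns the XXZ spin chain on the half-line $\mathbb N=\{0,1,2,\dots\}$,

$$H=\sum_{x\ge0}J_x\big(X_xX_{x+1}+Y_xY_{x+1}+\Delta Z_xZ_{x+1}\big)+\sum_{x\ge0}h_xZ_x, \tag{1.1}$$

whose first spin is exposed to a fluctuating magnetic field:

$$dU=-iHU\,dt-i\sqrt\kappa\,\big(X_0U\circ dW^1+Z_0U\circ dW^2\big). \tag{1.2}$$

Here $X_x,Y_x,Z_x$ are the Pauli matrices at site $x$, the constant $\kappa$ is positive, and $W^1,W^2$ are independent Brownian motions. An initial state $\omega$ of the infinite chain evolves into a random state $\omega_t$. We write $\tau$ for the infinite temperature state, and $D_\ell(\omega)$ for the trace-norm distance between $\omega$ and $\tau$ on the first $\ell$ sites.

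**Theorem 1.1.** *Let $\Delta\ne0$ and assume one of the following.*

- *(a) $J_x=J\neq0$, and the $h_x$ are i.i.d. with unbounded support, for instance Gaussian with any positive variance.*
- *(b) $J_x=J\ne0$, and the $h_x$ are i.i.d. and uniform on $[-h_*,h_*]$, where $h_*$ is large in terms of $J$ and $\Delta$.*
- *(c) The $J_x$ are i.i.d., bounded and almost surely non-zero, the support of their law contains $0$, and the $h_x$ are arbitrary.*

*Then, for almost every realization of the disorder, the Dirac mass at $\tau$ is the only stationary measure of (1.2). For every initial state and every $\ell$,*

$$\lim_{T\to\infty}\frac1T\int_0^TD_\ell(\omega_t)\,dt=0\qquad\text{almost surely.}$$

*In case (b) the convergence also holds in expectation, uniformly in the initial state, with $\ell=\lfloor c\log T/\log\log T\rfloor$ for some $c>0$.*

The initial state need not be translation invariant, clustering, or normal with respect to $\tau$, and it may depend on the disorder. The hypothesis of disorder cannot simply be removed. We show that the clean Heisenberg chain has a second stationary state.

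### 1.1 Physical Background and Earlier Work

Strong disorder is expected to keep an isolated spin chain from thermalizing. This is many-body localization [BAA, Imb]. A standard way of testing its stability is to couple one end of the chain to a bath or to noise [NG, MCKLH]. Heuristic arguments and simulations indicate that a thermal region then invades the chain with a logarithmically slow front. See [NG, SPCLR], and [LB] for non-interacting particles. The question addressed here is whether one noisy site really does erase all local memory of the initial state in an infinite interacting chain.

For finite chains the answer is known. The criteria of Evans and Frigerio [Eva, Fri] give a unique steady state for the noise-averaged Lindblad dynamics. They are applied to boundary driven chains in [Pro], and further results are in [CHL]. Heisenberg chains are controllable from one end [BBBG], and random driving of a controllable finite system converges to Haar measure [BBK]. These results are not uniform in the length of the chain.

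In infinite volume, the theory of quantum Markov semigroups [FV] treats states that are normal with respect to an invariant one. Here this excludes every pure state. The work [SHK] explains that the thermodynamic and long-time limits of a Lindblad dynamics need not commute, and gives a sufficient condition involving finite-volume spectral gaps. No uniform gap is available when the noise acts on one site. We know of no earlier convergence theorem for arbitrary initial states of an infinite interacting chain with noise on finitely many sites.

### 1.2 Entropy Production in Infinite Volume

For each noise path the evolution (1.2) is an automorphism of the algebra of observables. Pure states remain pure, and states in inequivalent representations remain inequivalent. Convergence can therefore only be local.

A classical route to uniqueness in infinite volume compares the entropy produced in a box with the entropy that leaves through its boundary. It goes back to Holley [Hol] and Holley and Stroock [HS], and was used for Hamiltonian systems with noise in [FFL]. Entropy production for quantum semigroups was introduced in [Spo]. In the infinite-volume arguments just cited the noise acts everywhere, so the production is a volume term that dominates the flux. In our problem both terms are of order one, and for the clean chain the flux does not become negligible.

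Disorder helps through rare regions that act as bottlenecks. For energy transport this mechanism was proposed in [AGKMD] and made rigorous in [DGHP]. We need it for entropy, in an arbitrary state, and with a bound that does not grow with the distance to the bottleneck. The tool that provides such a bound is the small incremental mixing inequality [Bra, VMV].

### 1.3 The Bracket Condition and Approximate Cuts

Let $\mathcal A_n$ be the algebra of operators on the sites $0,\dots,n-1$. Consider a nearest-neighbour Hamiltonian $H$, and let the noise couple to traceless self-adjoint operators $V_1,\dots,V_\nu\in\mathcal A_1$. Our first hypothesis is an analogue of Hörmander's condition [Hör].

**Definition 1.2.** Let $\mathfrak g$ be the smallest real vector space of self-adjoint local operators that contains $V_1,\dots,V_\nu$ and is stable under $(B,C)\mapsto i[B,C]$ and $B\mapsto i[H,B]$. The *bracket condition* holds if $\mathfrak g$ contains every traceless self-adjoint operator supported on two neighbouring sites.

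The second hypothesis has no finite-dimensional counterpart.

**Definition 1.3.** Let $1\le m\le L$. A *cut in $[m,L]$* consists of a $*$-subalgebra $\mathcal N$ with $\mathcal A_m\subset\mathcal N\subset\mathcal A_L$ and a self-adjoint $w\in\mathcal A_{L+1}$ such that

$$[H-w,\mathcal N]\subset\mathcal N .$$

Its *strength* is $(L+1-m)\|w\|$. We say that $H$ has *vanishing cuts* if it has cuts with arbitrarily large $m$ and, at the same time, arbitrarily small strength. It has *polynomial cuts* if there is $a>0$ such that, for all large $N$, it has a cut with $N\le m\le L\le3N$ and strength at most $N^{-a}$.

The algebra $\mathcal N$ may have a centre. This lets us treat chains without weak bonds, in which frozen spins interact strongly with both sides but behave as classical labels. No relation between the strength of a cut and its distance from the origin is needed for convergence.

We show that cuts force time-averaged states to be almost invariant under the noise and under $H$ separately. Brackets then transmit this invariance along the chain. We apply the argument to two copies of the chain driven by the same noise, which yields a statement about individual noise paths.

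For the rate, each bracket is turned into an implication between small quantities, as in [Nor, HM]. As in [FGRT], the constants are followed as functions of the number of brackets, and this number is allowed to grow slowly with the small parameter.

### 1.4 Organization of the Paper

Section 2 fixes the setting, states the general theorems, and reduces them to two propositions. The entropy estimate is proved in Section 3. Section 4 verifies the bracket condition, and Section 5 makes it quantitative. Cuts are constructed in Section 6. Section 7 completes the proofs and treats the clean chain. The Appendix contains two matrix inequalities.

## 2 Mathematical Setting and Main Results

Let $\mathcal A$ be the norm closure of $\bigcup_n\mathcal A_n$, and give its set of states the weak-$*$ topology. We use $\tau$ for the normalized trace on every matrix algebra, and put $\|A\|_p=\tau(|A|^p)^{1/p}$. Thus

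$$D_\ell(\omega)=\sup\{|\omega(A)-\tau(A)|:A\in\mathcal A_\ell,\ \|A\|\le1\}.$$

Let $\mathcal P_n$ be the set of the $4^n-1$ Pauli strings in $\mathcal A_n$ other than the identity.

We consider Hamiltonians

$$H=\sum_{x\ge0}(f_x+b_x),\qquad \bar b:=\sup_x\|b_x\|<\infty,$$

where $f_x$ and $b_x$ are self-adjoint and act on $\{x\}$ and $\{x,x+1\}$ respectively. The $f_x$ need not be uniformly bounded. Let $H_n$ be the sum of the terms supported in $\{0,\dots,n-1\}$. For $A\in\mathcal A_n$ the symbol $[H,A]$ means $[H_{n+1},A]$.

### 2.1 The Markovian Framework and the Main Results

Let $U^N_t$ solve

$$dU^N=-iH_NU^Ndt-i\sum_{j=1}^\nu V_jU^N\circ dW^j,\qquad U_0^N=1,$$

and set $\alpha^N_t(A)=(U_t^N)^*AU_t^N$. Pass to the interaction picture with respect to the noise and the $f_x$. This leaves a nearest-neighbour interaction that is continuous in time and bounded by $\bar b$. For such interactions the Lieb–Robinson bound implies that the finite-volume dynamics converge in norm on each observable, locally uniformly in time [NSY, Section 3].

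Hence $\alpha_t^N$ converges to a random automorphism $\alpha_t$ of $\mathcal A$. The cocycle property passes to the limit, so $\omega_t=\omega\circ\alpha_t$ is a Markov process on the state space. Itô's formula also passes to the limit. For local $A$,

$$d\omega_t(A)=\omega_t(\mathcal LA)\,dt+\sum_j\omega_t(i[V_j,A])\,dW^j,\qquad \mathcal LA=i[H,A]-\frac12\sum_j[V_j,[V_j,A]]. \tag{2.1}$$

The *averaged dynamics* $\omega\mapsto\mathbb E\,\omega_t$ is the Lindblad evolution with generator $\mathcal L$. Note that $\tau\circ\alpha_t=\tau$.

**Theorem 2.1.** *Assume the bracket condition, and assume that $H$ has vanishing cuts.*

*(i) For every $\ell$,*
$$\lim_{T\to\infty}\ \sup_\omega\ \frac1T\int_0^T\mathbb E\,D_\ell(\omega_t)^2\,dt=0 .$$

*(ii) For every $\omega$, almost surely, $\frac1T\int_0^TD_\ell(\omega_t)\,dt\to0$ for all $\ell$.*

*(iii) The Dirac mass at $\tau$ is the only stationary measure of the process, and $\tau$ is the only stationary state of the averaged dynamics.*

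**Theorem 2.2.** *Let $H$ be given by (1.1) with $\Delta\neq0$ and $\sup_x|J_x|<\infty$, and let the $V_j$ include $\sqrt\kappa X_0$ and $\sqrt\kappa Z_0$. Assume that $H$ has polynomial cuts and that*

$$\sup_{n\ge1}\frac1n\sum_{x<n}\Big(|h_x|+\log^+\frac1{|J_x|}\Big)<\infty. \tag{2.2}$$

*Then there is $c>0$ such that, for all large $T$ and $\ell=\lfloor c\log T/\log\log T\rfloor$,*

$$\sup_\omega\frac1T\int_0^T\mathbb E\,D_\ell(\omega_t)^2\,dt\le2\cdot4^{-\ell}.$$

**Theorem 2.3.** *Consider (1.1)–(1.2) with $J_x=1/2$, $\Delta=1$ and $h_x=0$. The bracket condition holds, but the averaged dynamics has a stationary state different from $\tau$.*

**Remark 2.4.**

(i) If $\omega$ is pure, then so is $\omega_t$. Theorem 2.1 then says that the entanglement entropy of the first $\ell$ spins converges in time average to its maximal value $\ell\log2$, along almost every noise path.

(ii) One Brownian motion can suffice. Consider the mixed-field Ising chain (4.3), which is the model of [Imb], with $V_1=Z_0$. Let the three families of coefficients be independent and i.i.d. with densities. Let $J_x$ be bounded, with $0$ in the support of its law. Then Theorem 2.1 applies almost surely, by Proposition 4.2 and Lemma 6.1. No assumption on the size of the transverse field is needed.

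(iii) Theorem 2.2 is optimal under its hypotheses up to the factor $\log\log T$; see Remark 7.1.

(iv) We do not treat baths at finite temperature, and we do not prove convergence without time averaging. Weak bounded fields with constant bonds also remain open, since we cannot construct cuts in that case.

### 2.2 Reduction to Almost Invariance of Two Copies

Set $\hat{\mathcal A}_n=\mathcal A_n\otimes\mathcal A_n$ and $\hat B=B\otimes1+1\otimes B$. Define

$$\Omega_t=\mathbb E[\omega_t\otimes\omega_t],\qquad \bar\Omega_T=\frac1T\int_0^T\Omega_t\,dt .$$

By (2.1) and Itô's product rule, for local $O$,

$$\frac d{dt}\Omega_t(O)=\Omega_t(\hat{\mathcal L}O),\qquad\hat{\mathcal L}O=i[\hat H,O]-\frac12\sum_j[\hat V_j,[\hat V_j,O]]. \tag{2.3}$$

These states belong to $\mathcal C$, the weak-$*$ closed convex hull of the states $\omega\otimes\omega$, which is compact.

If $\rho$ is the density of $\omega$ on $\mathcal A_\ell$ with respect to $\tau$, then

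$$D_\ell(\omega)^2=\|\rho-1\|_1^2\le\|\rho-1\|_2^2=\sum_{P\in\mathcal P_\ell}\omega(P)^2\le2^\ell-1. \tag{2.4}$$

Therefore

$$\frac1T\int_0^T\mathbb E\,D_\ell(\omega_t)^2dt\le Q_\ell(\bar\Omega_T),\qquad\text{where } Q_\ell(\Omega):=\sum_{P\in\mathcal P_\ell}\Omega(P\otimes P). \tag{2.5}$$

Fix $\Omega\in\mathcal C$. For a local operator $B$, and also for $B=H$, we measure the failure of invariance by

$$\delta_k(B)=\sup\big\{|\Omega([\hat B,O])|:O\in\hat{\mathcal A}_k,\ \|O\|\le1\big\}.$$

This is a seminorm in $B$ that vanishes on constants, and it is nondecreasing in $k$. For $n\ge2$, let $\beta_n$ be the supremum of $\delta_n(B)$ over self-adjoint $B\in\mathcal A_n$ with $\|B\|\le1$ that are supported on two neighbouring sites.

**Proposition 2.5.** *Suppose that $H$ has a cut in $[m,L]$ of strength $\epsilon$. Let $T\ge1$ and $\eta=(3L/T+40\epsilon)^{1/2}$. For every initial state, $\Omega=\bar\Omega_T$ satisfies*

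$$\delta_m(V_j)\le\eta,\qquad\delta_m(H)\le2\Big(1+\sum_j\|V_j\|\Big)\eta .$$

**Proposition 2.6.** *For $\Omega\in\mathcal C$ and $n\ge\max(2,\ell)$,*

$$Q_\ell(\Omega)\le4^\ell\big(2^{-n}+2\pi n\beta_n\big).$$

The brackets connect these two statements, by bounding $\beta_n$ in terms of $\delta_m(V_j)$ and $\delta_m(H)$.

## 3 Entropy Estimates for Two Copies of the Chain

**Proof of Proposition 2.5.** Let $(\mathcal N,w)$ be the cut and put $\hat{\mathcal N}=\mathcal N\otimes\mathcal N$. Then $[\hat H-\hat w,\hat{\mathcal N}]\subset\hat{\mathcal N}$, and $\hat V_j\in\hat{\mathcal A}_m\subset\hat{\mathcal N}$.

Let $R_t\in\hat{\mathcal A}_{L+1}$ and $r_t\in\hat{\mathcal N}$ be the densities, with respect to $\tau$, of the restrictions of $\Omega_t$ to these two algebras. Then $r_t$ is the trace-preserving conditional expectation of $R_t$. We may assume that $r_t$ is invertible. Indeed, $(1-\zeta)\Omega_t+\zeta\tau$ also solves (2.3), and we can let $\zeta\to0$ in (3.4) below.

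The function $s(t)=\tau(r_t\log r_t)$ takes values in $[0,L\log4]$. Since $\tau(\dot r_t)=0$ and $\log r_t\in\hat{\mathcal N}$, equation (2.3) gives

$$s'(t)=\Omega_t\big(i[\hat H-\hat w,\log r_t]\big)+\Omega_t\big(i[\hat w,\log r_t]\big)-\frac12\sum_j\Omega_t\big([\hat V_j,[\hat V_j,\log r_t]]\big). \tag{3.1}$$

We treat the three terms in order, dropping the subscript $t$.

*The first term.* The commutator lies in $\hat{\mathcal N}$. The term therefore equals $\tau(r\,i[\hat H_{L+1}-\hat w,\log r])$, which is zero because $r$ commutes with $\log r$.

*The flux.* Put $k=L+1-m$. We have $\hat{\mathcal A}_{L+1}=\hat{\mathcal A}_m\otimes M_{4^k}$ and $\hat{\mathcal A}_m\subset\hat{\mathcal N}$. Lemma A.1 gives $R\le16^kr$. By Lemma A.2,

$$\big|\tau(R[\hat w,\log r])\big|\le(4+2k\log16)\,\|\hat w\|\le20k\|w\|=20\epsilon. \tag{3.2}$$

This bound does not depend on the position of the cut.

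*The production.* Write $V=\hat V_j$. Work in an eigenbasis of $r$, with eigenvalues $r_a$, in a space of dimension $d$. The inequality $(u-v)(\log u-\log v)\ge4(\sqrt u-\sqrt v)^2$ gives

$$\tau\big(r[V,[V,\log r]]\big)=\frac1d\sum_{a,b}|V_{ab}|^2(r_a-r_b)(\log r_a-\log r_b)\ge4\|[V,\sqrt r]\|_2^2 .$$

Since $[V,r]=[V,\sqrt r]\sqrt r+\sqrt r[V,\sqrt r]$ and $\|\sqrt r\|_2=1$, we obtain

$$\tau\big(r[V,[V,\log r]]\big)\ge\|[V,r]\|_1^2. \tag{3.3}$$

Integrating (3.1) over $[0,T]$ and using (3.2) and (3.3),

$$\frac1T\int_0^T\sum_j\|[\hat V_j,r_t]\|_1^2\,dt\le\frac{2L\log4}T+40\epsilon\le\eta^2. \tag{3.4}$$

For $O\in\hat{\mathcal A}_m$ we have $\Omega_t([\hat V_j,O])=\tau([r_t,\hat V_j]O)$. The Cauchy–Schwarz inequality in time now gives $\delta_m(V_j)\le\eta$.

Finally, let $O\in\hat{\mathcal A}_m$ with $\|O\|\le1$. By (2.3), $|\bar\Omega_T(\hat{\mathcal L}O)|\le2/T\le2\eta$. Moreover $[\hat V_j,O]$ belongs to $\hat{\mathcal A}_m$ and has norm at most $4\|V_j\|$. Hence

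$$|\bar\Omega_T([\hat H,O])|\le2\eta+\frac12\sum_j4\|V_j\|\,\eta. \qquad\blacksquare$$

## 4 Lie Bracket Computations

We use $i[X,Y]=-2Z$, $i[Y,Z]=-2X$ and $i[Z,X]=-2Y$. Let $\mathfrak s_x$ be the space of traceless self-adjoint operators supported on $\{x-1,x\}\cap\mathbb N$, and put $b_{-1}=0$. If $\sigma_x$ is a Pauli matrix at site $x$, then

$$i[b_x,\sigma_x]=i[H,\sigma_x]-i[b_{x-1}+f_x,\sigma_x], \tag{4.1}$$

and the last commutator belongs to $\mathfrak s_x$.

**Proposition 4.1.** *The system (1.1)–(1.2) satisfies the bracket condition if $\Delta\ne0$ and all $J_x\neq0$.*

**Proof.** The operators $X_0$ and $Z_0$ generate $\mathfrak s_0$. Suppose that $\mathfrak s_x\subset\mathfrak g$. By (4.1), $\mathfrak g$ contains

$$B_1=i[b_x,Z_x]=2J_x(Y_xX_{x+1}-X_xY_{x+1}),$$
$$B_2=i[b_x,X_x]=2J_x(Z_xY_{x+1}-\Delta Y_xZ_{x+1}).$$

One further bracket isolates single Pauli strings:

$$i[B_1,X_x]=4J_xZ_xX_{x+1},\qquad i[B_1,Y_x]=4J_xZ_xY_{x+1},\qquad i[B_2,Z_x]=4J_x\Delta X_xZ_{x+1}. \tag{4.2}$$

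Brackets with Pauli matrices at site $x$ now give all nine products $\sigma_x\sigma'_{x+1}$. The identity $[Z_x\sigma_{x+1},Z_x\sigma'_{x+1}]=[\sigma_{x+1},\sigma'_{x+1}]$ gives the Pauli matrices at site $x+1$. Thus $\mathfrak s_{x+1}\subset\mathfrak g$. $\blacksquare$

Next consider the mixed-field Ising chain

$$H=\sum_{x\ge0}\big(h_xZ_x+\Gamma_xX_x+J_xZ_xZ_{x+1}\big). \tag{4.3}$$

**Proposition 4.2.** *If all $h_x,\Gamma_x,J_x$ are non-zero and $|h_x|\ne|J_x|$ for all $x$, then (4.3) satisfies the bracket condition with $\nu=1$ and $V_1=Z_0$.*

**Proof.** Since $i[H,Z_0]=2\Gamma_0Y_0$, we have $\mathfrak s_0\subset\mathfrak g$. Suppose that $\mathfrak s_x\subset\mathfrak g$, and write $y=x+1$.

By (4.1) with $\sigma_x=X_x$ we get $Y_xZ_y\in\mathfrak g$, and hence $\sigma_xZ_y\in\mathfrak g$ for every Pauli matrix $\sigma_x$. The identity

$$i[H,Z_xZ_y]=2\Gamma_xY_xZ_y+2\Gamma_yZ_xY_y$$

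then gives $\sigma_xY_y\in\mathfrak g$. The bracket of $Z_xY_y$ with $Z_xZ_y$ gives $X_y\in\mathfrak g$.

Put $K=h_y+J_yZ_{y+1}$. Since $i[H,X_y]=-2Y_y(K+J_xZ_x)$, we have $Y_yK\in\mathfrak g$. Its bracket with $X_y$ gives $Z_yK$, and the bracket of these two operators gives

$$X_yK^2=(h_y^2+J_y^2)X_y+2h_yJ_yX_yZ_{y+1}.$$

Thus $X_yZ_{y+1}\in\mathfrak g$. The bracket of $X_y(h_y-J_yZ_{y+1})$ with $Y_yK$ is $-2(h_y^2-J_y^2)Z_y$. So $\mathfrak g$ contains all Pauli matrices at site $y$, and then all of $\mathfrak s_y$. $\blacksquare$

## 5 Spreading of the Noise: Quantitative Estimates

Throughout this section $\Omega\in\mathcal C$ is fixed.

### 5.1 Brackets Preserve Almost Invariance

**Lemma 5.1.** *For $B,C\in\mathcal A_k$,*

$$\delta_k([B,C])\le4\|B\|\,\delta_k(C)+4\|C\|\,\delta_k(B), \tag{5.1}$$
$$\delta_k([H,B])\le4\|B\|\,\delta_k(H)+4\|H_{k+1}\|\,\delta_{k+1}(B). \tag{5.2}$$

**Proof.** The map $B\mapsto\hat B$ preserves commutators. By the Jacobi identity,

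$$[\widehat{[B,C]},O]=[\hat B,[\hat C,O]]-[\hat C,[\hat B,O]].$$

For $O\in\hat{\mathcal A}_k$ the inner commutators lie in $\hat{\mathcal A}_k$ and have norms at most $4\|C\|\|O\|$ and $4\|B\|\|O\|$. This proves (5.1). For (5.2) use the same identity, noting that $[\hat H,O]=[\hat H_{k+1},O]\in\hat{\mathcal A}_{k+1}$. $\blacksquare$

**Lemma 5.2.** *Let $H$ and the $V_j$ be as in Theorem 2.2. There is a constant $C$, depending only on them, with the following property. If $n\ge2$ and $\delta_{2n}(H)+\sum_j\delta_{2n}(V_j)\le\theta$, then $\beta_n\le(Cn)^n\theta$.*

**Proof.** For $k\ge x+1$ define

$$e_x(k)=\sup\{\delta_k(B):B\in\mathfrak s_x,\ \|B\|\le1\}.$$

Let $M=1+\sum_{x\le2n}(\|f_x\|+\|b_x\|)$. By (2.2), $M\le Cn$. By (5.1), $e_0(k)\le C\theta$ for $k\le2n$.

Let $x+2\le k\le2n-1$. From (4.1) and (5.2),

$$\delta_k(i[b_x,\sigma_x])\le4\theta+6M\,e_x(k+1).$$

The proof of Proposition 4.1 obtains every Pauli string in $\mathfrak s_{x+1}$ from $B_1$, $B_2$ and the Pauli matrices at site $x$ by at most three brackets. The only divisions are by fixed constants and by the factors $J_x$ and $J_x\Delta$ in (4.2). Apply (5.1) to each of these brackets, and expand an element of $\mathfrak s_{x+1}$ in Pauli strings. Since $\sup_x|J_x|<\infty$, we find

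$$e_{x+1}(k)\le CM\max(1,|J_x|^{-1})\,\big(\theta+e_x(k+1)\big).$$

After increasing $C$, induction on $x$ gives

$$e_x(k)\le C\theta\prod_{y<x}\big(CM\max(1,|J_y|^{-1})\big)\qquad\text{for }x+1\le k\le2n-x .$$

Take $k=n$ and $x\le n-1$. By (2.2), the right side is at most $(Cn)^n\theta$. Finally, subtracting $\tau(B)$ from $B$ does not change $\delta_n(B)$ and at most doubles the norm. Hence $\beta_n\le2\max_{x<n}e_x(n)$, and the lemma follows. $\blacksquare$

### 5.2 From Almost Invariance to Infinite Temperature

The next argument is an approximate version of the usual second-moment computation for Haar-random states [Lub].

**Proof of Proposition 2.6.** Let $B\in\mathcal A_n$ be self-adjoint and let $O\in\hat{\mathcal A}_n$. Differentiating $\Omega(e^{is\hat B}Oe^{-is\hat B})$ in $s$ gives

$$\big|\Omega(e^{i\hat B}Oe^{-i\hat B})-\Omega(O)\big|\le\delta_n(B)\|O\|.$$

Every unitary $u$ on two neighbouring sites has the form $e^{iB}$ with $\|B\|\le\pi$, and $e^{i\hat B}=u\otimes u$. Conjugating $P$ by such a unitary in $\mathcal A_n$ therefore changes $\Omega(P\otimes P)$ by at most $\pi\beta_n$.

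A nontrivial Pauli string on $\{x,x+1\}$ has the eigenvalues $\pm1$, each with multiplicity two. It is thus conjugate to $Z_x$ by a unitary on these two sites. Working from the right end of its support, we can transform any $P\in\mathcal P_n$ into $Z_0$ by at most $n$ such conjugations. Consequently

$$|\Omega(P\otimes P)-\Omega(P'\otimes P')|\le2\pi n\beta_n\qquad\text{for all }P,P'\in\mathcal P_n.$$

By (2.4) and the definition of $\mathcal C$, we have $Q_n(\Omega)\le2^n-1$. Averaging over $P'$ gives

$$\Omega(P\otimes P)\le\frac{2^n-1}{4^n-1}+2\pi n\beta_n\le2^{-n}+2\pi n\beta_n .$$

Now sum over $P\in\mathcal P_\ell$. $\blacksquare$

## 6 Construction of Cuts

We use the following observation. Let $u$ be a unitary supported on the sites $m,\dots,L-1$, and let $\mathcal N_0$ be a $*$-algebra with $\mathcal A_m\subset\mathcal N_0\subset\mathcal A_L$. Suppose that, for all large $N$,

$$u^*H_Nu=H'+H''+w_0, \tag{6.1}$$

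where $H'\in\mathcal N_0$, the operator $H''$ commutes with $\mathcal N_0$, and $w_0\in\mathcal A_{L+1}$ is self-adjoint and independent of $N$. Then $(u\mathcal N_0u^*,\,uw_0u^*)$ is a cut in $[m,L]$.

### 6.1 Weak Bonds and Large Fields

**Lemma 6.1.** *For every $x$ there is a cut with $m=L=x+1$ and strength $\|b_x\|$.*

**Proof.** Take $\mathcal N=\mathcal A_{x+1}$ and $w=b_x$. $\blacksquare$

**Lemma 6.2.** *Let $x\ge2$ and $f_x=hZ_x$ with $h\neq0$. There is a cut in $[x-1,x+2]$ of strength at most*

$$C(\bar b)\,\frac{1+\|f_{x-1}\|+\|f_{x+1}\|}{|h|}.$$

**Proof.** We perform one Schrieffer–Wolff step. Let

$$v=\tfrac12\big(b_{x-1}+b_x-Z_x(b_{x-1}+b_x)Z_x\big)$$

be the part of $b_{x-1}+b_x$ that anticommutes with $Z_x$. Put $G=Z_xv/(2h)$. Then

$$G^*=-G,\qquad\|G\|\le\bar b/|h|,\qquad[G,f_x]=-v.$$

Let $u=e^{-G}$, which is supported on $\{x-1,x,x+1\}$. We have

$$u^*f_xu=f_x-\int_0^1e^{sG}ve^{-sG}\,ds,$$

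which differs from $f_x-v$ by at most $\|G\|\|v\|$ in norm. The only other terms of $H$ that change under the conjugation are $f_{x\pm1}$ and $b_{x-2},\dots,b_{x+1}$. Each changes by at most $2\|G\|$ times its norm. Thus $u^*H_Nu=H_N-v+w_0$, where $w_0\in\mathcal A_{x+3}$ and

$$\|w_0\|\le C(\bar b)\,(1+\|f_{x-1}\|+\|f_{x+1}\|)/|h|.$$

Let $\mathcal N_0$ be generated by $\mathcal A_x$ and $Z_x$. Every term of $H_N-v$ commutes with $Z_x$. Those supported in $\{0,\dots,x\}$ therefore belong to $\mathcal N_0$, and the others commute with $\mathcal N_0$. This is (6.1). $\blacksquare$

### 6.2 Localized Stretches

For bounded fields we use the following special case of [DGHP, Theorem 1]. It is needed only for case (b) of Theorem 1.1.

**Theorem 6.3** (De Roeck, Giacomin, Huveneers, Prośniak). *There are $\gamma_0,c_1,c_2>0$ such that the following holds for $\gamma<\gamma_0$. On a finite interval $I$, consider*

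$$K=\sum_{x}\vartheta_xZ_x+(\gamma/2)^2\sum_xK_x,$$

*where the $\vartheta_x$ are i.i.d. and uniform on $[0,1]$, and the $K_x$ are fixed self-adjoint operators on $\{x,x+1\}$ with $\|K_x\|\le1$. With probability at least $\exp(-\gamma^{c_2}|I|)$ there is a unitary $u$ with two properties.*

- *The operator $u^*Ku$ is diagonal, that is, it commutes with all $Z_x$.*
- *If $O$ is supported on a subinterval $I'$, then $u^*Ou=\sum_{n\ge0}O_n$, where $O_n$ is supported within distance $n$ of $I'$ and $\|O_n\|\le\gamma^{c_1n}\|O\|$.*

**Proposition 6.4.** *In case (b) of Theorem 1.1, $H$ almost surely has polynomial cuts.*

**Proof.** *Step 1: good intervals.* Let $H_I$ be the sum of the terms of $H$ supported in an interval $I$, and let $S=\sum_{x\in I}Z_x$. The operator $K=(H_I+h_*S)/(2h_*)$ has the form required in Theorem 6.3, with

$$(\gamma/2)^2=(2+|\Delta|)|J|/(2h_*).$$

We take $h_*$ so large that $\gamma<\min(1,\gamma_0)$, and put $q=\gamma^{c_1}<1$.

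The operators $K$ and $S$ commute. Adding the same number to all $\vartheta_x$ shifts the spectra of $K$ in different eigenspaces of $S$ at different speeds. By Fubini's theorem these spectra are almost surely disjoint. Every eigenvector of $K$ is then an eigenvector of $S$, so $u^*H_Iu$ is diagonal as well.

Call $I$ *good* if these conclusions hold. This event depends only on the fields in $I$ and has probability at least $e^{-|I|}$.

*Step 2: a good interval gives a cut.* Let $I=\{m,\dots,L-1\}$ be good, with $m\ge1$. Suppose that it is the union of three consecutive intervals $I_1,I_2,I_3$ of $2p+1$ sites each, where $p\ge1$. For self-adjoint $O$ as in Theorem 6.3, let $O^{(p)}$ be the self-adjoint part of $\sum_{n\le p}O_n$. Then

$$\|u^*Ou-O^{(p)}\|\le Cq^p\|O\|.$$

Let $\mathcal N_0$ be generated by all operators on $\{0,\dots,m-1\}\cup I_1$ and by the $Z_x$ with $x\in I_2$. We sort the terms of $u^*H_Nu$ into three groups.

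- Terms of $H_N$ that do not meet $I$ are unchanged. Those on the left belong to $\mathcal N_0$, and those on the right commute with it.
- The bond $b_{m-1}$ is a sum of three multiples of $\sigma_{m-1}\sigma_m$. Replace $u^*\sigma_mu$ by $\sigma_m^{(p)}$, which is supported in $I_1$. The result lies in $\mathcal N_0$. The same replacement in $b_{L-1}$ gives an operator supported in $I_3\cup\{L\}$, which commutes with $\mathcal N_0$.
- Since $u^*H_Iu$ is diagonal, it equals $\sum_O\operatorname{diag}(u^*Ou)$, where $O$ runs over the at most $2|I|$ terms of $H_I$. Taking the diagonal part increases neither norms nor supports. Replace each summand by $\operatorname{diag}(O^{(p)})$. This operator is supported on an interval of at most $2p+2$ sites, so its support cannot meet both $I_1$ and $I_3$. It therefore belongs to $\mathcal N_0$ or commutes with $\mathcal N_0$.

The total error $w_0$ is self-adjoint, lies in $\mathcal A_{L+1}$, and has norm at most $Cpq^p$. By (6.1) we obtain a cut of strength at most $Cp^2q^p$.

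*Step 3: good intervals are frequent.* For large $N$ take $p=\lfloor\frac1{12}\log N\rfloor$. An interval of $6p+3$ sites is good with probability at least $e^{-3}N^{-1/2}$. There are at least $cN/\log N$ disjoint such intervals in $[N,2N)$. The probability that none is good is at most $\exp(-c'N^{1/2}/\log N)$, which is summable in $N$. The Borel–Cantelli lemma gives polynomial cuts with any exponent $a<|\log q|/12$. $\blacksquare$

## 7 Convergence Properties

### 7.1 Proofs of the Convergence Theorems

**Proof of Theorem 2.1.** (i) Take any sequence of initial states and any times $T_i\to\infty$. Let $\Omega\in\mathcal C$ be a limit point of the corresponding states $\bar\Omega_{T_i}$. By (2.5), it suffices to prove that $Q_\ell(\Omega)=0$.

Fix a cut in $[m,L]$ of strength $\epsilon$, and let $i\to\infty$ in Proposition 2.5. The limit $\Omega$ satisfies

$$\delta_m(H)+\sum_j\delta_m(V_j)\le C\sqrt\epsilon .$$

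Since $H$ has vanishing cuts, it follows that $\delta_k(H)=\delta_k(V_j)=0$ for all $k$.

By Lemma 5.1, the self-adjoint local operators $B$ with $\delta_k(B)=0$ for all $k$ form a space that is stable under both operations in Definition 1.2. This space therefore contains $\mathfrak g$, and the bracket condition gives $\beta_n=0$ for every $n$. Proposition 2.6 now yields $Q_\ell(\Omega)\le4^\ell2^{-n}$. Let $n\to\infty$.

(ii) Put $\varepsilon(T)=\sup_\omega\frac1T\int_0^T\mathbb E\,D_\ell(\omega_t)\,dt$, which tends to zero by (i). For fixed $T$ let

$$\xi_k=\frac1T\int_{kT}^{(k+1)T}D_\ell(\omega_t)\,dt\in[0,2].$$

By the Markov property, the conditional expectation of $\xi_k$ given the noise up to time $kT$ is at most $\varepsilon(T)$. The strong law for bounded martingale differences gives

$$\limsup_{t\to\infty}\frac1t\int_0^tD_\ell(\omega_s)\,ds\le\varepsilon(T)\qquad\text{almost surely.}$$

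Let $T\to\infty$ along the integers.

(iii) A stationary measure $\mu$ satisfies $\int D_\ell\,d\mu\le\varepsilon(T)$ for all $T$ and $\ell$, so it is concentrated at $\tau$. If $\mathbb E\,\omega_t=\omega$ for all $t$, then convexity of $D_\ell$ gives $D_\ell(\omega)\le\varepsilon(T)$. Hence $\omega=\tau$. $\blacksquare$

**Proof of Theorem 2.2.** Use the cut provided by Definition 1.3 for $N=\lceil\sqrt T\,\rceil$. In Proposition 2.5 we then have $\eta\le CT^{-b}$ with $b=\min(1,a)/4$.

Fix $0<c<b/5$ and put $n=4\ell$. For large $T$ we have $2n\le m$ and $(Cn)^n\le T^{5c}$. Lemma 5.2 gives $\beta_n\le CT^{5c-b}$. By (2.5) and Proposition 2.6,

$$\frac1T\int_0^T\mathbb E\,D_\ell(\omega_t)^2dt\le4^\ell\big(16^{-\ell}+CnT^{5c-b}\big).$$

Since $n16^\ell=T^{o(1)}$, the right side is at most $2\cdot4^{-\ell}$ for large $T$. All bounds are uniform in $\omega$. $\blacksquare$

**Proof of Theorem 1.1.** The bracket condition holds by Proposition 4.1. It remains to find cuts.

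In case (a), choose $K$ with $\mathbb P(|h_0|\le K)>0$. Almost surely, for every integer $R$ there are infinitely many $x$ with $|h_x|\ge R$ and $|h_{x\pm1}|\le K$. Lemma 6.2 gives vanishing cuts.

In case (c), $\liminf_x|J_x|=0$ almost surely, and Lemma 6.1 gives vanishing cuts.

In case (b), Proposition 6.4 gives polynomial cuts, and (2.2) is immediate. The assertions now follow from Theorems 2.1 and 2.2. $\blacksquare$

**Remark 7.1.** Take $h_x=0$ and $J_x=1$, except that $J_{2^k}=e^{-2^k}$ for $k\ge0$. The hypotheses of Theorem 2.2 hold by Lemma 6.1. Start with all spins up. The expected number of down spins to the right of site $2^k$ grows at a rate of at most $2e^{-2^k}$. Choose $2^k\in[2\log T,4\log T]$. At any time $t\le T$, the spin at $2^k+1$ is then down with probability at most $2/T$. So Theorem 2.2 would be false with $\ell=\lfloor5\log T\rfloor$.

### 7.2 The Clean Chain

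The proof uses the conservation of the energy current in the Heisenberg chain [ZNP]. The idea that a conserved current forces ballistic flow appears in [Doy].

**Proof of Theorem 2.3.** The bracket condition follows from Proposition 4.1. Up to an additive constant, $H=\sum_x\Pi_x$, where $\Pi_x$ exchanges the spins at $x$ and $x+1$. Let $\omega$ be the state with all spins up. Write $\bar\omega_t=\mathbb E\,\omega_t$ and $n_x=(1-Z_x)/2$.

In a finite volume $H_N$ commutes with $\sum_xn_x$, so $\mathcal L\sum_xn_x=\kappa Z_0$. Letting $N\to\infty$ and using Fatou's lemma,

$$\sum_{x\ge0}\bar\omega_t(n_x)\le\kappa\int_0^t\bar\omega_s(Z_0)\,ds. \tag{7.1}$$

In particular, for fixed $t$, the translates of $\bar\omega_t$ far to the right converge locally to $\omega$.

For $x\ge1$ define

$$j_x=i[\Pi_x,\Pi_{x+1}],\qquad p_x=[\Pi_{x-1},[\Pi_x,\Pi_{x+1}]]-2\Pi_x .$$

The relations $\Pi_x^2=1$ and $\Pi_x\Pi_{x+1}\Pi_x=\Pi_{x+1}\Pi_x\Pi_{x+1}$ give

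$$[\Pi_x+\Pi_{x+1},[\Pi_x,\Pi_{x+1}]]=2\Pi_{x+1}-2\Pi_x .$$

Since $\Pi_x$ commutes with $\Pi_{x+2}$, we also have

$$[\Pi_{x+2},[\Pi_x,\Pi_{x+1}]]=-[\Pi_x,[\Pi_{x+1},\Pi_{x+2}]].$$

For $x\ge1$ the operator $j_x$ commutes with the noise, and these two identities give $\mathcal Lj_x=p_{x+1}-p_x$. As $\omega(j_x)=0$, summation yields

$$\sum_{x=1}^K\bar\omega_t(j_x)=\int_0^t\bar\omega_s(p_{K+1}-p_1)\,ds. \tag{7.2}$$

The self-adjoint operator $j_x$ has norm at most $2$ and annihilates the vector with three up spins. Hence $\pm j_x\le2(n_x+n_{x+1}+n_{x+2})$. Also $\bar\omega_s(p_{K+1})\to\omega(p_1)=-2$ as $K\to\infty$. By (7.1), (7.2) and dominated convergence,

$$\Big|\int_0^t\big(\bar\omega_s(p_1)+2\big)\,ds\Big|\le6\kappa\int_0^t\bar\omega_s(Z_0)\,ds .$$

Let $\omega_*$ be a limit point of $\frac1t\int_0^t\bar\omega_s\,ds$ as $t\to\infty$. By the Krylov–Bogoliubov argument it is stationary for the averaged dynamics. It satisfies

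$$|\omega_*(p_1)+2|\le6\kappa\,\omega_*(Z_0).$$

Since $\tau(p_1)=-1$ and $\tau(Z_0)=0$, we conclude that $\omega_*\ne\tau$. $\blacksquare$

## A Appendix

Both lemmas below are known in substance, and we include proofs with the constants used in Section 3. The first is a finite-dimensional Pimsner–Popa inequality [PP].

**Lemma A.1.** *Let $\mathcal K$ be a $*$-subalgebra of $M_p\otimes M_d$ that contains $M_p\otimes1$, and let $E$ be the trace-preserving conditional expectation onto $\mathcal K$. Then $R\le d^2E(R)$ for every $R\ge0$.*

**Proof.** The commutant of $\mathcal K$ lies in $1\otimes M_d$. It is therefore isomorphic to $\bigoplus_iM_{d_i}$ with $\sum_id_i\le d$. In terms of its matrix units $e^i_{st}$,

$$E(R)=\sum_i\frac1{d_i}\sum_{s,t}e^i_{st}Re^i_{ts}\ \ge\ \frac1d\sum_{i,s}e^i_{ss}Re^i_{ss}.$$

The $e^i_{ss}$ are at most $d$ projections that sum to $1$. By the Cauchy–Schwarz inequality, $R\le d\sum_{i,s}e^i_{ss}Re^i_{ss}$. $\blacksquare$

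The second is a form of small incremental mixing. That inequality was conjectured in [Bra] and proved in [VMV].

**Lemma A.2.** *Let $R,r,w$ be self-adjoint $d\times d$ matrices with $r>0$, $\tau(R)=\tau(r)=1$, and $0\le R\le\Lambda r$ for some $\Lambda>1$. Then*

$$|\tau(R[w,\log r])|\le(4+2\log\Lambda)\|w\|.$$

**Proof.** Work in an eigenbasis of $r$ and put $s_{ab}=\log r_b-\log r_a$. Then

$$\tau(R[w,\log r])=\frac1d\sum_{a,b}R_{ba}w_{ab}\,s_{ab}.$$

Let $M=2\log\Lambda$. Let $g$ be the odd triangle wave of period $4M$ with $g(s)=s$ on $[-M,M]$. We split $s_{ab}$ into $g(s_{ab})$ and a remainder.

The absolute values of the Fourier coefficients of $g$ sum to

$$\frac{8M}{\pi^2}\sum_{k\ge1\text{ odd}}k^{-2}=M .$$

For real $\theta$ we have

$$\Big|\frac1d\sum_{a,b}R_{ba}w_{ab}e^{i\theta s_{ab}}\Big|=|\tau(R\,r^{-i\theta}w\,r^{i\theta})|\le\|w\|.$$

So $g(s_{ab})$ contributes at most $M\|w\|$.

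For the remainder, write $R=\Lambda r^{1/2}Kr^{1/2}$ with $\|K\|\le1$. Then

$$|R_{ba}|\le\Lambda|K_{ba}|\,(r_a+r_b)\,e^{-|s_{ab}|/2}.$$

Moreover $|s-g(s)|\le2(|s|-M)_+$, so $|s-g(s)|\,e^{-|s|/2}\le2e^{-M/2}=2/\Lambda$. The remainder therefore contributes at most

$$\frac2d\sum_{a,b}|K_{ba}||w_{ab}|(r_a+r_b)\le4\|w\| .$$

In the last step we used that each row and each column of a matrix has Euclidean norm at most the operator norm. $\blacksquare$

## References

[AGKMD] K. Agarwal, S. Gopalakrishnan, M. Knap, M. Müller, E. Demler, *Anomalous diffusion and Griffiths effects near the many-body localization transition*, Phys. Rev. Lett. 114 (2015), 160401.

[BAA] D. Basko, I. Aleiner, B. Altshuler, *Metal–insulator transition in a weakly interacting many-electron system with localized single-particle states*, Ann. Physics 321 (2006).

[BBBG] D. Burgarth, S. Bose, C. Bruder, V. Giovannetti, *Local controllability of quantum networks*, Phys. Rev. A 79 (2009), 060305.

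[BBK] L. Banchi, D. Burgarth, M. J. Kastoryano, *Driven quantum dynamics: will it blend?*, Phys. Rev. X 7 (2017), 041015.

[Bra] S. Bravyi, *Upper bounds on entangling rates of bipartite Hamiltonians*, Phys. Rev. A 76 (2007), 052319.

[CHL] E. A. Carlen, D. A. Huse, J. L. Lebowitz, *Stationary states of boundary driven quantum systems: some exact results*, arXiv:2408.06887.

[DGHP] W. De Roeck, L. Giacomin, F. Huveneers, O. Prośniak, *Absence of normal heat conduction in strongly disordered interacting quantum chains*, arXiv:2408.04338.

[Doy] B. Doyon, *Lower bounds for ballistic current and noise in non-equilibrium quantum steady states*, Nucl. Phys. B 892 (2015).

[Eva] D. E. Evans, *Irreducible quantum dynamical semigroups*, Comm. Math. Phys. 54 (1977).

[FFL] J. Fritz, T. Funaki, J. L. Lebowitz, *Stationary states of random Hamiltonian systems*, Probab. Theory Related Fields 99 (1994).

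[FGRT] J. Földes, N. Glatt-Holtz, G. Richards, E. Thomann, *Ergodic and mixing properties of the Boussinesq equations with a degenerate random forcing*, J. Funct. Anal. 269 (2015).

[Fri] A. Frigerio, *Stationary states of quantum dynamical semigroups*, Comm. Math. Phys. 63 (1978).

[FV] A. Frigerio, M. Verri, *Long-time asymptotic properties of dynamical semigroups on W\*-algebras*, Math. Z. 180 (1982).

[HM] M. Hairer, J. C. Mattingly, *A theory of hypoellipticity and unique ergodicity for semilinear stochastic PDEs*, Electron. J. Probab. 16 (2011).

[Hol] R. Holley, *Free energy in a Markovian model of a lattice spin system*, Comm. Math. Phys. 23 (1971).

[Hör] L. Hörmander, *Hypoelliptic second order differential equations*, Acta Math. 119 (1967).

[HS] R. Holley, D. Stroock, *In one and two dimensions, every stationary measure for a stochastic Ising model is a Gibbs state*, Comm. Math. Phys. 55 (1977).

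[Imb] J. Z. Imbrie, *On many-body localization for quantum spin chains*, J. Stat. Phys. 163 (2016).

[LB] T. L. M. Lezama, Y. Bar Lev, *Logarithmic, noise-induced dynamics in the Anderson insulator*, arXiv:2108.08861.

[Lub] E. Lubkin, *Entropy of an n-system from its correlation with a k-reservoir*, J. Math. Phys. 19 (1978).

[MCKLH] A. Morningstar, L. Colmenarez, V. Khemani, D. J. Luitz, D. A. Huse, *Avalanches and many-body resonances in many-body localized systems*, Phys. Rev. B 105 (2022), 174205.

[NG] R. Nandkishore, S. Gopalakrishnan, *General theory of many body localized systems coupled to baths*, arXiv:1606.08465.

[Nor] J. Norris, *Simplified Malliavin calculus*, Séminaire de Probabilités XX, Lecture Notes in Math. 1204 (1986).

[NSY] B. Nachtergaele, R. Sims, A. Young, *Quasi-locality bounds for quantum lattice systems. I*, J. Math. Phys. 60 (2019), 061101.

[PP] M. Pimsner, S. Popa, *Entropy and index for subfactors*, Ann. Sci. École Norm. Sup. 19 (1986).

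[Pro] T. Prosen, *Comments on boundary driven open XXZ chain: asymmetric driving and uniqueness of steady states*, arXiv:1205.3126.

[SHK] K. Shimomura, N. Hara, S. Kusuoka, *Nonequilibrium steady state in Lindblad dynamics for infinite quantum spin systems*, arXiv:2508.07448.

[SPCLR] A. Scocco, G. Passarelli, M. Collura, P. Lucignano, A. Russomanno, *Thermalization propagation front and robustness against avalanches in localized systems*, arXiv:2407.20985.

[Spo] H. Spohn, *Entropy production for quantum dynamical semigroups*, J. Math. Phys. 19 (1978).

[VMV] K. Van Acoleyen, M. Mariën, F. Verstraete, *Entanglement rates and area laws*, Phys. Rev. Lett. 111 (2013), 170501.

[ZNP] X. Zotos, F. Naef, P. Prelovšek, *Transport and conservation laws*, Phys. Rev. B 55 (1997).
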